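\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\E}{\mathbb E}
\newcommand{\sd}{\mathbin\triangle}

\title{\Large\bfseries A $t$-intersection theorem for all downsets and its stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chv\'atal's conjecture, now a theorem, states that no intersecting subfamily
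of a downset is larger than its largest star. For $t$-intersecting families
with $t\geq2$ the corresponding statement fails, even if Frankl families are
allowed as competitors. We prove that it holds up to a factor depending only on
$t$: in every downset, a $t$-intersecting family has at most $(2t)^{Ct^2}$
times as many members as the largest $t$-star, where $C$ is an absolute
constant. Nothing is assumed about the downset or about the sizes of its
members. The factor cannot be smaller than $2^{t-1}$.

We also obtain an exact theorem from a single hypothesis. If the largest
$(t+1)$-star is at most $c_t$ times the largest $t$-star, then the largest
$t$-intersecting families are $t$-stars, and stability holds with a linear
error. Both results are proved for cross $t$-intersecting pairs under two
arbitrary decreasing weights. When the weights of the largest stars decay
geometrically at a sufficiently fast rate, we prove the sharp product
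inequality. This carries Tokushige's measure inequality and its linear
stability, for small biases, from product measures to decreasing weights with
no product structure or symmetry.
\end{abstract}

{\bf AMS Classification}: 05D05; 05C65

{\bf Keywords}: Cross $t$-intersecting families; Downsets; Chv\'atal's
conjecture; Decreasing weights; Stability

\tableofcontents

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$. Families $\cF_1,\cF_2\subseteq2^{[n]}$ are
\textit{cross $t$-intersecting} if $|A_1\cap A_2|\geq t$ whenever
$A_1\in\cF_1$ and $A_2\in\cF_2$. A family is \textit{$t$-intersecting} if it is
cross $t$-intersecting with itself. For $T\subseteq[n]$, put
\[
 \cS_T=\{A\subseteq[n]:T\subseteq A\}.
\]
We call this family a \textit{$u$-star} if $|T|=u$. The $t$-stars are the first
of the \textit{Frankl families}
\[
 \{A\subseteq[n]:|A\cap M|\geq t+j\},\qquad |M|=t+2j,\quad j\geq0,
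\]
all of which are $t$-intersecting.

The study of these families began with Erd\H{o}s, Ko and Rado \cite{EKR}.
A Frankl family is a largest $t$-intersecting family in the whole cube, by
Katona \cite{Katona}, and in each layer, by Ahlswede and Khachatrian \cite{AK}.
The same holds for the biased measure $\mu_p(A)=p^{|A|}(1-p)^{n-|A|}$ with
$p\leq1/2$; see Filmus \cite{Filmus}, and Kupavskii and Shubin \cite{KS} for a
short recent proof. Friedgut \cite{Friedgut} established uniqueness and
stability for $p<1/(t+1)$, where the $t$-star is optimal. Settling conjectures
of Tokushige \cite{Tokushige}, Wu and Feng \cite{WF} proved that cross
$t$-intersecting families satisfy
\begin{equation}\label{eq:WF}
 \mu_{p_1}(\cF_1)\mu_{p_2}(\cF_2)\leq(p_1p_2)^t
 \qquad\text{for }0<p_1,p_2\leq\frac1{t+1},
\end{equation}
with linear stability in the open range.

All these measures are invariant under permutations of $[n]$, and the proofs
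depend on this through shifting or through explicit eigenvalues. We ask how
much of the theory remains when the measure is only assumed to be decreasing.

\subsection{Downsets and decreasing weights}

A family $\cD\subseteq2^{[n]}$ is a \textit{downset} if it contains all subsets
of each of its members. A \textit{decreasing weight} is a function
$w:2^{[n]}\to[0,\infty)$ such that $w(A)\geq w(B)$ whenever $A\subseteq B$.
Examples are the indicator function of a downset and the measure $\mu_p$ with
$p\leq1/2$. For a family $\cF$ and an integer $u\geq1$, put
\[
 w(\cF)=\sum_{A\in\cF}w(A),
 \qquad
 s_u(w)=\max_{|T|=u}w(\cS_T),
\]
where $s_u(w)=0$ if $u>n$. Note that $s_{u+1}(w)\leq s_u(w)$.

Chv\'atal \cite{Chvatal} conjectured in 1974 that every $1$-intersecting
subfamily of a downset $\cD$ has at most $\max_i|\cD\cap\cS_{\{i\}}|$ members.
This was recently proved by Chang, Liu and Liu \cite{CLL}; see also Ellis,
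Filmus and Friedgut \cite{EFF}. For $t\geq2$ the $t$-stars need not be optimal,
as Katona's theorem shows. The Frankl families need not be optimal for
decreasing weights either (Proposition~\ref{prop:examples}).

The positive results for $t\geq2$ assume more about the downset. Borg
\cite{Borg} and Kupavskii \cite{Kupavskii} treated layers of downsets all of
whose maximal members are large. For a general downset with members of size at
most $k$, the spread lemma \cite{ALWZ,FKNP} shows that a $t$-intersecting family
is at most $(C\log k)^t$ times the largest $t$-star. To our knowledge, no bound
independent of $k$ and $n$ has appeared. Our main result gives such a bound.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $t\geq1$,
let $w_1,w_2$ be decreasing weights on $2^{[n]}$, and let
$\cF_1,\cF_2\subseteq2^{[n]}$ be cross $t$-intersecting. Then
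\[
 w_i(\cF_i)\leq(2t)^{Ct^2}s_t(w_i)
\]
for at least one $i\in\{1,2\}$. In particular, every $t$-intersecting subfamily
$\cF$ of a downset $\cD$ satisfies
\[
 |\cF|\leq(2t)^{Ct^2}\max_{|T|=t}|\cD\cap\cS_T|.
\]
\end{theorem}

It is essential that the stars are taken in $\cD$ and not in $\cF$. The lines
of a projective plane form an intersecting family in which every point lies in
a vanishing fraction of the members.

\subsection{The exact theorem and stability}

For $\mu_p$ we have $s_{t+1}(\mu_p)=p\,s_t(\mu_p)$. Thus the ratio
$s_{t+1}(w)/s_t(w)$ plays the role of the bias for a general weight. The next
theorem shows that the smallness of this one number forces the $t$-stars to be
optimal. Throughout, $\triangle$ is the symmetric difference.

\begin{theorem}\label{thm:exact}
There is an absolute constant $C$ with the following property. Let $t\geq1$ and
$0<\delta\leq1$, and let $w_1,w_2$ be decreasing weights on $2^{[n]}$ such that
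\[
 s_t(w_i)>0,\qquad s_{t+1}(w_i)\leq\delta(2t)^{-Ct^2}s_t(w_i),\qquad i=1,2.
\]
Let $\cF_1,\cF_2\subseteq2^{[n]}$ be cross $t$-intersecting, and suppose that
$x_i:=w_i(\cF_i)/s_t(w_i)\geq\delta$ for $i=1,2$. Then there is a $t$-set $T$
such that
\[
 \frac{w_1(\cF_1\sd\cS_T)}{s_t(w_1)}+\frac{w_2(\cF_2\sd\cS_T)}{s_t(w_2)}
 \leq3(2-x_1-x_2).
\]
In particular, $x_1+x_2\leq2$.
\end{theorem}

Taking equal families, equal weights and $\delta=1/2$ gives the following
statement.

\begin{corollary}\label{cor:single}
Let $c_t=\frac12(2t)^{-Ct^2}$, and let $w$ be a decreasing weight with
$s_t(w)>0$ and $s_{t+1}(w)\leq c_ts_t(w)$. Then every $t$-intersecting family
$\cF$ satisfies $w(\cF)\leq s_t(w)$. If $w(\cF)\geq s_t(w)/2$, then
\[
 w(\cF\sd\cS_T)\leq3\bigl(s_t(w)-w(\cF)\bigr)
\]
for some $t$-set $T$.
\end{corollary}

The hypothesis concerns only the largest stars of two orders. For instance, let
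$\cD$ be generated by $k$-sets, where $k>t$, such that any $t+1$ points lie in
at most one of them and some $t$ points lie in at least $1/c_t$ of them. Then
the corollary applies, however large $k$ is.

\subsection{The product theorem}

Theorem~\ref{thm:exact} does not cover pairs in which one family is very light
and the other is very heavy. These pairs can be controlled if the weights of
the larger stars continue to decay.

\begin{theorem}\label{thm:product}
For every $t\geq1$ there is $c=c(t)>0$ with the following property. Let
$w_1,w_2$ be decreasing weights on $2^{[n]}$ such that
\begin{equation}\label{eq:decay}
 s_t(w_i)>0,\qquad s_u(w_i)\leq c^{\,u-t}s_t(w_i)\quad\text{for all }u>t,
 \qquad i=1,2.
\end{equation}
If $\cF_1,\cF_2\subseteq2^{[n]}$ are cross $t$-intersecting, then
\[
 w_1(\cF_1)\,w_2(\cF_2)\leq s_t(w_1)\,s_t(w_2).
\]
Moreover, if $0\leq\varepsilon\leq1/2$ and the left-hand side is at least
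$(1-\varepsilon)^2s_t(w_1)s_t(w_2)$, then there is a $t$-set $T$ such that
$w_i(\cF_i\sd\cS_T)\leq6\varepsilon\,s_t(w_i)$ for $i=1,2$.
\end{theorem}

For $w_i=\mu_{p_i}$ with $p_i\leq c$, this is \eqref{eq:WF} together with its
linear stability. Our constant $c$ is far smaller than $1/(t+1)$, so for the
biased measure itself the theorem of Wu and Feng is stronger. The gain is that
the two weights are otherwise arbitrary and need not be related to each other.

\subsection{Proof strategy and organization}

We associate with a family $\cF$ a probability density $\rho$ supported on the
sets that contain a member of $\cF$. It is built from the projection onto the
span of the monomials indexed by $\cF$. The use of this span, and of the
Cauchy--Schwarz inequality for its Fourier matrix, comes from the proofs of
Chv\'atal's conjecture \cite{CLL,EFF}, although we use no result of those
papers.

We need two properties of $\rho$. If $\cF$ is much heavier than every $u$-star,
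then $\rho$ is close to a polynomial of degree less than $2u$. If no point lies
in a substantial part of $\cF$, then this polynomial has small influences. By
the invariance principle, such a polynomial is rarely close to zero. Hence a
uniformly random set contains a member of $\cF$ with probability close to one.

This statement replaces the spread lemma, and it involves no logarithm of the
sizes of the sets. We then pass to a suitable link, as in the spread
approximation method of Kupavskii and Zakharov \cite{KZ}. For the exact
theorems we compare the members outside a star with the members that they
exclude from it, in the spirit of the bootstrapping argument of Ellis, Keller
and Lifshitz \cite{EKL}.

Section~\ref{sec:density} constructs the density. Section~\ref{sec:kernels}
proves Theorem~\ref{thm:main}. Sections~\ref{sec:exact} and~\ref{sec:product}
prove Theorems~\ref{thm:exact} and~\ref{thm:product}, respectively.
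Section~\ref{sec:limits} gives examples and lists what remains open.

\section{The density of a family}\label{sec:density}

\subsection{Fourier preliminaries}

Let $\mu$ be the uniform probability measure on $2^{[n]}$. Expectations and
norms are taken with respect to $\mu$. The functions
$\chi_S(X)=(-1)^{|S\setminus X|}$, $S\subseteq[n]$, form an orthonormal basis,
and $\chi_S\chi_{S'}=\chi_{S\sd S'}$. We write $f=\sum_S\widehat f(S)\chi_S$.
The \textit{degree} of $f$ is the largest size of a set $S$ with
$\widehat f(S)\neq0$. For $i\in[n]$, put
\[
 D_if(X)=\frac{f(X\cup\{i\})-f(X\setminus\{i\})}2
 =\sum_{S\ni i}\widehat f(S)\chi_{S\setminus\{i\}}(X).
\]
In particular, $\|D_if\|_2\leq\|f\|_2$. The \textit{upset} of a family $\cF$ is
\[
 \cF^\uparrow=\{X\subseteq[n]:A\subseteq X\text{ for some }A\in\cF\}.
\]
If two families are cross $t$-intersecting, then so are their upsets.

If $Q$ has degree at most $d$, then
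\begin{equation}\label{eq:bonami}
 \|Q\|_4\leq3^{d/2}\|Q\|_2
 \qquad\text{and}\qquad
 \|Q\|_2\leq3^d\|Q\|_1.
\end{equation}
The first inequality is Bonami's lemma; see \cite[Chapter~9]{ODonnell}. The
second follows from it and H\"older's inequality
$\|Q\|_2^3\leq\|Q\|_1\|Q\|_4^2$.

We also need the following standard anticoncentration estimate.

\begin{lemma}[\cite{CW,MOO}]\label{lem:anti}
There is an absolute constant $C_0$ with the following property. Let $d\geq1$,
and let $Q$ have degree at most $d$ and variance $\sigma^2>0$. Suppose that
$\|D_iQ\|_2^2\leq\tau\sigma^2$ for every $i$. Then, for every $\alpha>0$,
\[
 \mu\bigl(|Q|\leq\alpha\|Q\|_2\bigr)
 \leq C_0d\bigl(\alpha^{1/d}+\tau^{1/(8d)}\bigr).
\]
\end{lemma}

This combines two results. By the invariance principle of Mossel, O'Donnell and
Oleszkiewicz \cite[Theorem~2.1]{MOO}, replacing the variables $\chi_{\{i\}}$ by
independent standard Gaussians changes the distribution function of $Q$ by
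$O(d\tau^{1/(8d)})$. For Gaussian variables, the probability in question is
$O(d\alpha^{1/d})$ by the inequality of Carbery and Wright
\cite[Theorem~8]{CW}.

Finally, we use the Harris--Kleitman inequality \cite{Harris,Kleitman} in the
following form. If $w$ is a decreasing weight and $\cZ$ is a downset, then
\begin{equation}\label{eq:harris}
 w(\cZ)\geq\mu(\cZ)\,w\bigl(2^{[n]}\bigr).
\end{equation}

\subsection{Construction of the density}

\begin{lemma}\label{lem:density}
Let $w$ be a decreasing weight, and let $\cF\subseteq2^{[n]}$ satisfy
$w(\cF)>0$. Then there is a function $\rho:2^{[n]}\to[0,\infty)$ with the
following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\E\rho=1$, and $\rho$ vanishes outside $\cF^\uparrow$.
\item For every $u\geq1$,
\[
 \sum_{|S|\geq2u-1}\widehat\rho(S)^2\leq\frac{4^us_u(w)}{w(\cF)}.
\]
\item For every $i\in[n]$,
\[
 \|D_i\rho\|_1\leq\frac{w(\cF\cap\cS_{\{i\}})}{w(\cF)}.
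\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $y\geq0$, put
\[
 \cD_y=\{A\subseteq[n]:w(A)>y\},\qquad \cF_y=\cF\cap\cD_y.
\]
Each $\cD_y$ is a downset, and $w(\cG)=\int_0^\infty|\cG\cap\cD_y|\,dy$ for
every family $\cG$. All integrands below are step functions of $y$.

Let $m_A$ be the indicator function of $\cS_A$. Then
\begin{equation}\label{eq:monomial}
 m_A=2^{-|A|}\sum_{B\subseteq A}\chi_B,
\end{equation}
so the functions $m_A$ are linearly independent. Let $V_y$ be the span of
$\{m_A:A\in\cF_y\}$, which has dimension $|\cF_y|$. Choose an orthonormal basis
of $V_y$, and let $K_y$ be the sum of the squares of its elements. The function
$K_y$ does not depend on the choice of the basis. Define
\[
 \rho=\frac1{w(\cF)}\int_0^\infty K_y\,dy.
\]
We have $K_y\geq0$ and $\E K_y=|\cF_y|$, and every function in $V_y$ vanishes
outside $\cF^\uparrow$. This proves (i).

\textbf{We next prove (ii).} Let $P_y(B,B')$ be the matrix, in the basis
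$(\chi_B)$, of the orthogonal projection onto $V_y$. Then
$K_y=\sum_{B,B'}P_y(B,B')\chi_B\chi_{B'}$. Hence
\begin{equation}\label{eq:bands}
 \widehat K_y(S)=\sum_BP_y(B,B\sd S),
 \qquad
 \sum_{B,B'}P_y(B,B')^2=|\cF_y|.
\end{equation}
Since $\cD_y$ is a downset, \eqref{eq:monomial} shows that $V_y$ lies in the
span of $\{\chi_B:B\in\cD_y\}$. Thus $P_y(B,B')=0$ unless $B,B'\in\cD_y$.

Fix $S$ with $|S|\geq2u-1$, and choose $S'\subseteq S$ with $|S'|=2u-1$. For
every $B$, the sets $B\cap S'$ and $(B\sd S)\cap S'$ partition $S'$, so one of
them has at least $u$ elements. Therefore,
\begin{align*}
 \int_0^\infty\bigl|\{B:B\in\cD_y,\ B\sd S\in\cD_y\}\bigr|\,dy
 &\leq2\sum_{T\subseteq S',\,|T|=u}\int_0^\infty|\cD_y\cap\cS_T|\,dy\\
 &\leq2\binom{2u-1}{u}s_u(w)\leq4^us_u(w).
\end{align*}
By the first identity in \eqref{eq:bands} and the Cauchy--Schwarz inequality,
\[
 w(\cF)^2\,\widehat\rho(S)^2
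 \leq4^us_u(w)\int_0^\infty\sum_BP_y(B,B\sd S)^2\,dy.
\]
Sum over all $S$ with $|S|\geq2u-1$. Each ordered pair $(B,B')$ occurs for at
most one $S$. By the second identity in \eqref{eq:bands}, the integrals
therefore add up to at most $w(\cF)$. This proves (ii).

\textbf{It remains to prove (iii).} Choose the orthonormal basis of $V_y$ so
that it extends an orthonormal basis of the span of
$\{m_A:A\in\cF_y,\ i\notin A\}$. The functions in the latter span do not depend
on the coordinate $i$. Hence $K_y=K_y'+K_y''$, where
\[
 D_iK_y'=0,\qquad K_y''\geq0,\qquad \E K_y''=|\cF_y\cap\cS_{\{i\}}|.
\]
It follows that $\|D_iK_y\|_1\leq\|K_y''\|_1=|\cF_y\cap\cS_{\{i\}}|$.
Integrating over $y$ gives (iii).
\end{proof}

\subsection{Families with a small upset}

The first consequence of Lemma~\ref{lem:density} bounds an arbitrary decreasing
weight in terms of the uniform measure.

\begin{lemma}\label{lem:small}
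Let $w$ be a decreasing weight, let $u\geq1$, and let $\cF\subseteq2^{[n]}$
satisfy $\mu(\cF^\uparrow)\leq81^{-u}$. Then
\[
 w(\cF)\leq4^{u+1}\mu(\cF^\uparrow)\,s_u(w).
\]
\end{lemma}

\begin{proof}
We may assume that $w(\cF)>0$. Put $\eta=\mu(\cF^\uparrow)$, and let $\rho$ be
given by Lemma~\ref{lem:density}. Write $\rho=Q+R$, where
$Q=\sum_{|S|\leq2u-2}\widehat\rho(S)\chi_S$. Since $\rho$ is supported on
$\cF^\uparrow$, H\"older's inequality and \eqref{eq:bonami} give
\[
 \|\rho\|_2\leq\|Q\mathbf 1_{\cF^\uparrow}\|_2+\|R\|_2
 \leq\eta^{1/4}3^{u-1}\|Q\|_2+\|R\|_2
 \leq\tfrac13\|\rho\|_2+\|R\|_2.
\]
Also, $1=(\E\rho)^2\leq\eta\|\rho\|_2^2$. Hence $\|R\|_2^2\geq4/(9\eta)$, and
the result follows from Lemma~\ref{lem:density}(ii).
\end{proof}

\section{Kernels}\label{sec:kernels}

\subsection{Families with no heavy point}

Fix an integer $K>\max\{10^4,8C_0\}$, where $C_0$ is the constant in
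Lemma~\ref{lem:anti}. For $u\geq1$ and $0<\eta\leq1/2$, put
\[
 \gamma(u,\eta)=\left(\frac{\eta}{Ku}\right)^{Ku}.
\]

\begin{lemma}\label{lem:spread}
Let $u\geq1$, $0<\eta\leq1/2$ and $\gamma=\gamma(u,\eta)$. Let $w$ be a
decreasing weight, and let $\cF\subseteq2^{[n]}$ satisfy $w(\cF)>0$,
\[
 s_u(w)\leq\gamma\,w(\cF),
 \qquad\text{and}\qquad
 w(\cF\cap\cS_{\{i\}})\leq\gamma\,w(\cF)\quad\text{for every }i\in[n].
\]
Then $\mu(\cF^\uparrow)>1-\eta$.
\end{lemma}

\begin{proof}
Let $\rho$ be given by Lemma~\ref{lem:density}, and write $\rho=Q+R$, where
$Q=\sum_{|S|\leq2u-2}\widehat\rho(S)\chi_S$. Put $d=2u$. Then $Q$ has degree at
most $d$, and
\[
 \E Q=1,\qquad \|R\|_2^2\leq4^u\gamma.
\]
By Lemma~\ref{lem:density}(iii), for every $i$,
\[
 \|D_iQ\|_1\leq\|D_i\rho\|_1+\|D_iR\|_2
 \leq\gamma+2^u\gamma^{1/2}\leq2^{u+1}\gamma^{1/2}.
\]
The second inequality in \eqref{eq:bonami} now gives
\begin{equation}\label{eq:influence}
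 \|D_iQ\|_2^2\leq81^u\cdot4^{u+1}\gamma=4\cdot324^u\gamma.
\end{equation}

Put
\[
 \theta=\frac{\eta}{Ku},\qquad
 \alpha=\left(\frac{2\cdot4^u\gamma}{\eta}\right)^{1/2},\qquad
 \tau=\frac{32\cdot324^u\gamma}{\eta}.
\]
Since $1/\theta\geq2K>32\cdot324$ and $1/\theta\geq1/\eta$, we have
$32\cdot324^u/\eta\leq\theta^{-2u}$. Consequently,
\begin{equation}\label{eq:parameters}
 \alpha^2\leq\tau\leq\theta^{(K-2)u}\leq\theta^{16u}.
\end{equation}

Suppose that $\mu(\cF^\uparrow)\leq1-\eta$. Outside $\cF^\uparrow$ we have
$\rho=0$, and hence $|Q|=|R|$. Markov's inequality gives
$\mu(|R|>\alpha)\leq\eta/2$. Therefore,
\begin{equation}\label{eq:nearzero}
 \mu(|Q|\leq\alpha)\geq\eta/2.
\end{equation}
As $\alpha\leq1/2$ and $\E Q=1$, it follows that the variance $\sigma^2$ of $Q$
is at least $\eta/8$. By \eqref{eq:influence}, we obtain
$\|D_iQ\|_2^2\leq\tau\sigma^2$ for every $i$. Since $\|Q\|_2\geq1$,
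Lemma~\ref{lem:anti} and \eqref{eq:parameters} give
\[
 \mu(|Q|\leq\alpha)
 \leq2C_0u\bigl(\alpha^{1/(2u)}+\tau^{1/(16u)}\bigr)
 \leq4C_0u\theta=\frac{4C_0\eta}{K}<\frac\eta2.
\]
This contradicts \eqref{eq:nearzero}.
\end{proof}

\subsection{Existence of kernels}

Let $u\geq1$ and $0<\eta\leq1/2$. We call $T\subseteq[n]$ a
\textit{$(u,\eta)$-kernel} of $\cF$ if $|T|<u$ and the following holds. For
every $Y\subseteq[n]\setminus T$ with $|Y|\leq u$, a uniformly random subset $X$
of $[n]\setminus(T\cup Y)$ satisfies
\[
 \Pr\bigl(T\cup X\in\cF^\uparrow\bigr)>1-\eta.
\]
This notion does not involve a weight. Put
\[
 \beta(u,\eta)=\frac{\gamma(u,\eta)}{2u}.
\]

\begin{lemma}\label{lem:kernel}
Let $u\geq1$, $0<\eta\leq1/2$ and $\beta=\beta(u,\eta)$. Let $w$ be a
decreasing weight, and suppose that
\[
 w(\cF)>\beta^{-u}s_u(w).
\]
Then $\cF$ has a $(u,\eta)$-kernel $T$ with
$w(\cF\cap\cS_T)\geq\beta^{|T|}w(\cF)$.
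\end{lemma}

\begin{proof}
Choose $T$ of maximum size subject to
\[
 |T|\leq u\qquad\text{and}\qquad w(\cF\cap\cS_T)\geq\beta^{|T|}w(\cF).
\]
The empty set satisfies both conditions. If $|T|=u$, then
$s_u(w)\geq\beta^uw(\cF)$, contrary to the hypothesis. Thus $|T|<u$. Put
$M=w(\cF\cap\cS_T)>0$. The hypothesis and the maximality of $T$ give
\begin{equation}\label{eq:link}
 s_u(w)<\beta^uw(\cF)\leq\beta M,
 \qquad
 w(\cF\cap\cS_{T\cup\{i\}})<\beta M\quad\text{for }i\notin T.
\end{equation}

Fix $Y\subseteq[n]\setminus T$ with $|Y|\leq u$, and put
$W=[n]\setminus(T\cup Y)$. On $2^W$ define
\[
 w'(A)=w(T\cup A),\qquad \cG=\{A\subseteq W:T\cup A\in\cF\}.
\]
The weight $w'$ is decreasing, and $s_u(w')\leq s_u(w)$. By \eqref{eq:link},
the members of $\cF\cap\cS_T$ that meet $Y$ have total weight at most
$u\beta M\leq M/2$. Hence $w'(\cG)\geq M/2$, and so
\[
 \beta M\leq2\beta\,w'(\cG)\leq\gamma(u,\eta)\,w'(\cG).
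\]
Together with \eqref{eq:link}, this verifies the hypotheses of
Lemma~\ref{lem:spread} for $w'$ and $\cG$ on the ground set $W$. Therefore a
uniformly random subset $X$ of $W$ contains a member of $\cG$ with probability
greater than $1-\eta$. In that event, $T\cup X\in\cF^\uparrow$.
\end{proof}

Kernels inherit the intersection property of their families.

\begin{lemma}\label{lem:meet}
Let $\cF_1,\cF_2$ be cross $t$-intersecting, and let $T_i$ be a
$(u,1/2)$-kernel of $\cF_i$ for $i=1,2$. Then $|T_1\cap T_2|\geq t$.
\end{lemma}

\begin{proof}
Put $W=[n]\setminus(T_1\cup T_2)$, and let $X$ be a uniformly random subset of
$W$. Then $W\setminus X$ is also uniform. Apply the definition of a kernel with
$Y=T_2\setminus T_1$ for $\cF_1$, and with $Y=T_1\setminus T_2$ for $\cF_2$.
Each of the events
\[
 T_1\cup X\in\cF_1^\uparrow,\qquad T_2\cup(W\setminus X)\in\cF_2^\uparrow
\]
has probability greater than $1/2$, so both hold for some $X$. The intersection
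of these two sets is $T_1\cap T_2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

For $u\geq1$, put
\begin{equation}\label{eq:Lambda}
 \Lambda_u=\beta(u,1/2)^{-u}=(2u)^u(2Ku)^{Ku^2}.
\end{equation}
There is an absolute constant $C$ such that $\Lambda_u\leq(2u)^{Cu^2}$ for all
$u\geq1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $w_i(\cF_i)>\Lambda_ts_t(w_i)$ for both $i=1$ and $i=2$. By
Lemma~\ref{lem:kernel}, each $\cF_i$ has a $(t,1/2)$-kernel $T_i$. Then
$|T_1|<t$, whereas Lemma~\ref{lem:meet} gives $|T_1\cap T_2|\geq t$. This
contradiction proves the first assertion. For the second, take
$\cF_1=\cF_2=\cF$ and let both weights be the indicator function of $\cD$.
\end{proof}

\section{The exact theorem and stability}\label{sec:exact}

Throughout this section, put
\[
 u=t+1,\qquad \beta=\beta(u,1/2),\qquad
 c(t,\delta)=\frac{\delta\beta^t}{2\cdot81^u\Lambda_u}.
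\]
By \eqref{eq:Lambda}, we have $c(t,\delta)\geq\delta(2t)^{-Ct^2}$ for a suitable
absolute constant $C$. We prove Theorem~\ref{thm:exact} under the hypothesis
\begin{equation}\label{eq:ratio}
 s_{t+1}(w_i)\leq c(t,\delta)\,s_t(w_i),\qquad i=1,2.
\end{equation}

\subsection{Identification of the center}

Since $w_i(\cF_i)\geq\delta s_t(w_i)>0$ and $\delta/c(t,\delta)>\Lambda_u$, we
have $w_i(\cF_i)>\Lambda_us_u(w_i)$. By Lemma~\ref{lem:kernel}, each $\cF_i$ has
a $(u,1/2)$-kernel $T_i$, and $|T_i|\leq t$. Lemma~\ref{lem:meet} gives
$|T_1\cap T_2|\geq t$. Thus $T_1$ and $T_2$ are the same $t$-set, which we call
$T$. Lemma~\ref{lem:kernel} also gives
\begin{equation}\label{eq:heavy}
 w_i(\cS_T)\geq w_i(\cF_i\cap\cS_T)\geq\beta^t\delta\,s_t(w_i),\qquad i=1,2.
\end{equation}
For $i=1,2$, define
\[
 a_i=\frac{w_i(\cF_i\setminus\cS_T)}{s_t(w_i)},
 \qquad
 b_i=\frac{w_i(\cS_T\setminus\cF_i)}{s_t(w_i)}.
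\]

\subsection{Members outside the star}

\begin{lemma}\label{lem:exchange}
We have $a_1\leq b_2/2$ and $a_2\leq b_1/2$.
\end{lemma}

\begin{proof}
By symmetry it suffices to prove the first inequality. Put
$\cG=\cF_1\setminus\cS_T$ and $W=[n]\setminus T$, and define
\[
 \cZ=\{X\subseteq W:X\cap A=\emptyset\text{ for some }A\in\cG\},
 \qquad
 \eta=\frac{|\cZ|}{2^{|W|}}.
\]

\textbf{We first bound $b_2$ from below.} Let $X\in\cZ$, and choose $A\in\cG$
disjoint from $X$. Then $(T\cup X)\cap A=T\cap A$ has fewer than $t$ elements,
so $T\cup X\notin\cF_2$. The family $\cZ$ is a downset, and
$X\mapsto w_2(T\cup X)$ is a decreasing weight on $2^W$. By \eqref{eq:harris}
and \eqref{eq:heavy},
\begin{equation}\label{eq:missing}
 b_2\geq\frac{\eta\,w_2(\cS_T)}{s_t(w_2)}\geq\eta\beta^t\delta.
\end{equation}

\textbf{We next show that}
\begin{equation}\label{eq:outside}
 w_1(\cG)\leq81^u\Lambda_u\,\eta\,s_u(w_1).
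\end{equation}
If $U\in\cG^\uparrow$, then $W\setminus U\in\cZ$. Hence
$\mu(\cG^\uparrow)\leq\eta$. When $\eta\leq81^{-u}$, inequality
\eqref{eq:outside} follows from Lemma~\ref{lem:small}, since $4^{u+1}\leq81^u$.

When $\eta>81^{-u}$, it is enough to prove that
$w_1(\cG)\leq\Lambda_us_u(w_1)$. Suppose that this fails. By
Lemma~\ref{lem:kernel}, $\cG$ has a $(u,1/2)$-kernel $T'$ with
$w_1(\cG\cap\cS_{T'})>0$. The families $\cG$ and $\cF_2$ are cross
$t$-intersecting, so Lemma~\ref{lem:meet} gives $|T'\cap T|\geq t$. Thus
$T'=T$. This is impossible, because no member of $\cG$ contains $T$.

Combining \eqref{eq:outside}, \eqref{eq:ratio} and \eqref{eq:missing}, we obtain
\[
 a_1\leq81^u\Lambda_u\,c(t,\delta)\,\eta
 =\frac{\eta\beta^t\delta}2\leq\frac{b_2}2. \qedhere
\]
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Since $w_i(\cS_T)\leq s_t(w_i)$, we have $x_i\leq1-b_i+a_i$. By
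Lemma~\ref{lem:exchange},
\[
 x_1+x_2\leq2-\frac{b_1+b_2}2.
\]
Using Lemma~\ref{lem:exchange} once more gives
\[
 (a_1+b_1)+(a_2+b_2)\leq\frac32(b_1+b_2)\leq3(2-x_1-x_2),
\]
which is the required inequality.
\end{proof}

\section{The product theorem}\label{sec:product}

\subsection{Unbalanced pairs}

The next lemma shows that if one family is very heavy, then the upset of the
other is polynomially small.

\begin{lemma}\label{lem:unbalanced}
Let $\cF_1,\cF_2$ be cross $t$-intersecting, and let $w$ be a decreasing weight.
Put $\lambda=(2t)^t(81Kt)^{Kt^2}$. If $v\geq1$ is an integer and
$\mu(\cF_1^\uparrow)\geq81^{-v}$, then
\[
 w(\cF_2)\leq\lambda^vs_t(w).
\]
\end{lemma}

\begin{proof}
Put $\eta=81^{-v}$. Then
\[
 \beta(t,\eta)^{-t}=(2t)^t(81^vKt)^{Kt^2}\leq\lambda^v.
\]
If the conclusion fails, Lemma~\ref{lem:kernel} gives a $(t,\eta)$-kernel $T$ of
$\cF_2$. Let $X$ be a uniformly random subset of $W=[n]\setminus T$. Then
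$T\cup X\in\cF_2^\uparrow$ with probability greater than $1-\eta$. Since
$\cF_1^\uparrow$ is closed under taking supersets, we have
$T\cup(W\setminus X)\in\cF_1^\uparrow$ with probability at least
$\mu(\cF_1^\uparrow)\geq\eta$. Both events therefore hold for some $X$. The two
sets meet exactly in $T$, and $|T|<t$, a contradiction.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
With $\lambda$ as in Lemma~\ref{lem:unbalanced}, put
\[
 \delta=\frac1{4\lambda^{2t}},
 \qquad
 c=\min\left\{c(t,\delta),\ \frac1{(64\lambda^2)^2}\right\}.
\]
Write $x_i=w_i(\cF_i)/s_t(w_i)$. Both assertions are trivial if $x_1x_2<1/4$, so
assume that $x_1x_2\geq1/4$. In particular, $\cF_1$ is nonempty. Choose the
integer $u\geq0$ for which
\[
 81^{-(u+1)}<\mu(\cF_1^\uparrow)\leq81^{-u}.
\]
Lemma~\ref{lem:unbalanced} gives $x_2\leq\lambda^{u+1}$.

Suppose that $u\geq2t$. By Lemma~\ref{lem:small} and \eqref{eq:decay},
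\[
 x_1\leq4^{u+1}c^{\,u-t}\leq4^{u+1}c^{\,u/2}.
\]
As $u\geq2$, it follows that
\[
 x_1x_2\leq4\lambda\bigl(4\lambda\sqrt c\,\bigr)^u
 \leq\frac{4\lambda}{(16\lambda)^u}<\frac14,
\]
a contradiction. Hence $u+1\leq2t$ and $x_2\leq\lambda^{2t}$. By symmetry,
$x_1\leq\lambda^{2t}$. Since $x_1x_2\geq1/4$, we conclude that
$x_1,x_2\geq\delta$.

The case $u=t+1$ of \eqref{eq:decay} implies \eqref{eq:ratio}. Thus the argument
of Section~\ref{sec:exact} applies and gives a $t$-set $T$ with
\[
 0\leq\sum_{i=1}^2\frac{w_i(\cF_i\sd\cS_T)}{s_t(w_i)}
 \leq3(2-x_1-x_2)\leq6\bigl(1-\sqrt{x_1x_2}\,\bigr).
\]
Both assertions follow.
\end{proof}

\section{Examples and open problems}\label{sec:limits}

The following examples show why Theorem~\ref{thm:main} contains a constant and
why Theorem~\ref{thm:exact} needs a hypothesis.

\begin{proposition}\label{prop:examples}
\begin{enumerate}[label=\textup{(\roman*)}]
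\item The factor in Theorem~\ref{thm:main} cannot be smaller than $2^{t-1}$.
\item For $t\geq2$, Corollary~\ref{cor:single} fails if $c_t$ is replaced by any
number greater than $1/(t+1)$.
\item There is a decreasing weight on $2^{[7]}$ for which some $2$-intersecting
family is heavier than every Frankl family.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) In the downset $2^{[n]}$, the sets of size at least $(n+t)/2$ form a
$t$-intersecting family of size $(1-o(1))2^{n-1}$ as $n\to\infty$. Every
$t$-star has size $2^{n-t}$.

(ii) Take $n=t+2$ and $w=\mu_p$, where $1/(t+1)<p\leq1/2$. Then
$s_{t+1}(w)=p\,s_t(w)$. The sets of size at least $t+1$ have measure
$p^{t+1}\bigl((t+2)-(t+1)p\bigr)$, which exceeds $p^t$.

(iii) Call the complements of the seven lines of the Fano plane
\textit{blocks}. Two distinct blocks share exactly two points, and each pair of
points lies in exactly two blocks. Each non-collinear triple lies in exactly one
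block, and no block contains a line. Let $\cH$ be the downset generated by the
blocks, and put
\[
 w(A)=\begin{cases}11,&A\in\cH,\\ 1,&A\notin\cH.\end{cases}
\]
The blocks and the sets of size at least five form a $2$-intersecting family.
It has $36$ members, seven of which lie in $\cH$, so its weight is $106$.

The Frankl families with $|M|=2,4,6$ have $32$, $40$ and $44$ members,
respectively. We count their members in $\cH$. If $|M|=2$, these are the pair
$M$, four triples and two blocks. If $M$ is a block, they are $M$ and its four
triples. Any other $4$-set $M$ consists of a line and a point, and then they are
three triples and three blocks. If $|M|=6$, they are the three blocks contained
in $M$. The respective weights are $102$, $90$, $100$ and $74$, all smaller than
$106$.
\end{proof}

We have not determined the best constants. In Theorem~\ref{thm:main} the best
factor lies between $2^{t-1}$ and $(2t)^{Ct^2}$, and we expect the lower bound
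to be the truth.

\begin{conjecture}
Every $t$-intersecting subfamily $\cF$ of a downset $\cD$ satisfies
\[
 |\cF|\leq2^{t-1}\max_{|T|=t}|\cD\cap\cS_T|.
\]
\end{conjecture}

The case $t=1$ is Chv\'atal's conjecture. We also do not know whether
Corollary~\ref{cor:single} holds with $c_t$ of order $1/t$. Finally, we do not
know whether the hypothesis \eqref{eq:decay} is needed for $u>t+1$ in
Theorem~\ref{thm:product}.

\end{document}
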